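\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\wQ}{\widetilde{\mathcal{Q}}}
\newcommand{\define}[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Quasidiagonals with One Arbitrary Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

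\begin{document}
\maketitle

\section{Introduction}

The group $\GL^+(2,\R)$ acts on every stratum of translation surfaces. By Eskin--Mirzakhani--Mohammadi \cite{EM,EMM} and Filip \cite{Filip}, its orbit closures are the \define{invariant subvarieties}: the closed irreducible varieties given by real linear equations in period coordinates. The same definition makes sense in a product of strata, where the group acts diagonally. Such subvarieties arise when connected surfaces degenerate to disconnected ones \cite{MW17,CW}.

\begin{defn}
Let $\cM,\cN$ be invariant subvarieties of connected surfaces. A \define{quasidiagonal} is an invariant subvariety $\Delta\subsetneq\cM\times\cN$ whose two projections are dominant.
\end{defn}

Apisa and Wright conjectured that all quasidiagonals of rank at least two between components of strata of Abelian or quadratic differentials are trivial \cite[Conjecture 8.35]{AW24}. Apisa proved a special case in genus zero \cite{Apisa}. Zhang \cite[Theorem 1.8]{Zhang} proved that if $\cM$ and $\cN$ are \emph{both} components of strata of Abelian differentials or hyperelliptic loci, in genus at least two, then a quasidiagonal is a diagonal or an antidiagonal up to scale. He also asked whether, in rank at least two, subvarieties related by quasidiagonals are always built from a single minimal one by covers and marked points \cite[Question 1.15]{Zhang}.

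\begin{defn}
A translation surface $X$ \define{covers} $Y$ if there is a holomorphic map $\pi:X\to Y$ with $\omega_X=\lambda\pi^*\omega_Y$ for some nonzero real $\lambda$. We say $\cM$ has the \define{covering property} if, for every invariant subvariety $\cN$ and every quasidiagonal $\Delta\subset\cM\times\cN$, the surface $X$ covers $Y$ for all $(Y,X)\in\Delta$.
\end{defn}

For a component $\cQ$ of a stratum of quadratic differentials with nontrivial holonomy, let $\wQ$ be the locus of holonomy double covers. Our main theorem removes every hypothesis on one factor, and allows the other to be almost any stratum.

\begin{thm}\label{main}
The following loci, taken without marked points, have the covering property.
\begin{enumerate}
\item Every component of a stratum of Abelian differentials of genus at least $2$, and every hyperelliptic locus in such a stratum.
\item The locus $\wQ$, for every non-hyperelliptic component $\cQ$ of a stratum of quadratic differentials of genus $g$ with $p$ simple poles, provided $g+p\ge6$.
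\end{enumerate}
\end{thm}

\begin{rmk}
Hyperelliptic loci are the loci $\wQ$ with $g=0$, and we count genus zero strata as non-hyperelliptic. Hyperelliptic components consist of covers of genus zero surfaces, so in rank at least two their quasidiagonals are governed by (1). Thus only finitely many strata are left out.

Zhang's theorem is the case of (1) in which $\cN$ is also a stratum or a hyperelliptic locus. Both factors then have the same genus, because they have the same rank, so the cover has degree one.
\end{rmk}

\begin{cor}\label{twosided}
Let $\cQ$ be a non-hyperelliptic component as in Theorem \ref{main}, and let $\cQ'$ be any non-hyperelliptic component of a stratum of Abelian or quadratic differentials. A quasidiagonal between them exists only if $\cQ'=\cQ$, and it is then the diagonal or antidiagonal up to scale.
\end{cor}

One would like to drop the condition $g+p\ge 6$. This cannot be done.

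\begin{thm}\label{counter}
There is a quasidiagonal $\Delta\subset\wQ(2,1,-1^3)\times\wQ(4,-1^4)$ of rank two and dimension five whose generic pair of surfaces covers no common translation or half-translation surface, even after rescaling.
\end{thm}

Hence the conjecture of Apisa and Wright is false as stated, and the answer to Zhang's question is no. Since $\cQ(4,-1^4)$ has $g+p=5$, the bound in Theorem \ref{main} is sharp. We do not classify quasidiagonals for the finitely many remaining strata.

\begin{question}
Do the non-hyperelliptic components with $g+p\le5$ and rank at least three have the covering property?
\end{question}

Like Zhang, we use induction and the diamonds of Apisa and Wright \cite{AW24}. The base cases need a different argument, because nothing is known about the surfaces in $\cN$. We make $Y$ a one-cylinder surface and show, using cylinder deformations, that the cylinder boundaries of $X$ spell the same words as those of $Y$. The curves in Theorem \ref{counter} come from the classical bigonal construction of Pantazis \cite{Pantazis} and Barth \cite{Barth}. Our contribution there is the observation that it is linear on relative periods.

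\medskip
\noindent\textbf{Organization:} Section 2 collects background and proves the diamond lemma we need. Section 3 treats the base cases and is the core of the paper. Section 4 carries out the induction. Section 5 proves Theorem \ref{counter} and can be read on its own.

\section{Background}

Until Section 5, $\cM$ is either a component of a stratum of Abelian differentials or a locus $\wQ$, and $\Delta\subset\cM\times\cN$ is a quasidiagonal. In the second case $J$ denotes the holonomy involution, and preimages of poles are not marked. We write $\overline Y$ for the half-translation surface $Y/J$. In the Abelian case $\overline Y=(Y,\omega_Y^2)$, and all mentions of $J$ should be ignored. We treat $\Delta$ as an immersed manifold and identify nearby tangent spaces with one subspace $T\Delta$ of relative cohomology.

\subsection{Prime Invariant Subvarieties}

\begin{thm}[{Chen--Wright \cite[Theorem 1.3, Corollary 7.4]{CW}}]\label{chenwright}
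On a quasidiagonal, the absolute periods of the two surfaces locally determine each other, the two factors have the same rank, and the ratio of the areas is constant.
\end{thm}

We regard relative homology classes as linear functions on $T\Delta$. A class on $X$ is \define{tied} if it equals, as such a function, a real homology class on $Y$. By Theorem \ref{chenwright}, absolute classes are tied.

\subsection{Cylinder Deformations}

Two cylinders or saddle connections on $Y\sqcup X$ are \define{$\Delta$-parallel} if they define proportional functions on $T\Delta$. A \define{class} of cylinders is an equivalence class for this relation. For a class $\cC$ in direction $\theta$, let $\eta_\cC$ be the closed form equal to $\im(e^{-i\theta}\omega)$ on $\cC$ and to zero elsewhere.

\begin{thm}[{Wright \cite{Wright}; for products, \cite[Theorem 2.10]{Zhang}}]\label{cdt}
The cohomology class of $\eta_\cC$ lies in $T\Delta$.
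\end{thm}

\begin{lemma}\label{transfer}
Let $\cC,\cD$ be classes of cylinders on $(Y,X)\in\Delta$.
\begin{enumerate}
\item The set $\cC$ occupies the same proportion of the area of $Y$ as of $X$. So does $\cC\cap\cD$.
\item The integral of $\eta_\cC$ over a tied class can be computed on $Y$.
\item All cylinders of $\cD$, on both surfaces, have the same proportion of their area in $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the area ratio is constant, the intersection forms of $Y$ and $X$ are proportional on $T\Delta$. Pair $\eta_\cC$ with $\operatorname{Re}(e^{-i\theta}\omega)$ and with $\eta_\cD$ to get (1). Part (2) is Theorem \ref{cdt}. Part (3), which goes back to \cite{NW}, follows by integrating $\eta_\cC$ over core curves.
\end{proof}

In particular, every class meets both surfaces, and $Y$ and $X$ have the same periodic directions. We will also use that any single cylinder of $Y$, together with its image under $J$, can be twisted without leaving $\cM$.

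\subsection{Covers}

\begin{lemma}\label{allornothing}
The set of $(Y,X)\in\Delta$ such that $X$ covers $Y$ is either all of $\Delta$ or lies in a countable union of proper subvarieties. It is all of $\Delta$ if it contains every small real deformation of some point.
\end{lemma}

\begin{proof}
The degree of the cover and the area ratio determine $|\lambda|$. So covers of a given degree form a closed subvariety. A proper subvariety meets the real deformations of a point in a set of measure zero.
\end{proof}

\begin{thm}[{M\"oller \cite{Moller}, Apisa--Wright \cite[\S\S3--4]{AW21}}]\label{minimal}
A translation surface that is not a torus cover has a unique minimal half-translation quotient. In a non-hyperelliptic component of rank at least two, every surface $\overline Y$ outside a countable union of proper subvarieties is its own minimal quotient and has no nontrivial automorphisms.
\end{thm}

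So a connected surface has at most one covering map to such a $\overline Y$, even if we allow rescaling.

\subsection{Cylinder Collapse}

The next lemma adapts the Diamond Lemma of \cite{AW24}. A cylinder is simple if each boundary component is one saddle connection.

\begin{lemma}\label{diamond}
Suppose $\overline Y$, for some $Y\in\cM$, has disjoint simple cylinders $D_1,D_2$ that are not generically parallel, with cross curves $s_1,s_2$. Collapse $D_1$ along $s_1$, or $D_2$ along $s_2$, or both. Assume that:
\begin{enumerate}
\item all three results are connected, have the same holonomy as $\overline Y$, and lie in non-hyperelliptic components of rank at least two once marked points are forgotten;
\item the two single collapses create no marked points, and their components have the covering property.
\end{enumerate}
Then $\cM$ has the covering property.
\end{lemma}

\begin{proof}
Choose $(Y,X)\in\Delta$ with $Y$ near the given surface, and let $\cD_i$ be the class of the lifts of $D_i$. By Lemma \ref{allornothing} we may assume the pair is generic in three ways. Parallel saddle connections are $\Delta$-parallel. The classes $\cD_i$ gain no cylinders on nearby pairs. The collapses of $\overline Y$ below are generic in the sense of Theorem \ref{minimal}.

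Twisting a cylinder of $Y$ changes the period of a closed geodesic exactly when the geodesic crosses it or its image under $J$. Hence $\cD_1$ and $\cD_2$ are disjoint on $Y$, and so on $X$ by Lemma \ref{transfer}.

\emph{Collapsing $\cD_1$.} For the same reason, a saddle connection of $Y$ parallel to $s_1$ crosses no cylinder of $\cD_1$ except the lifts of $D_1$. So on $Y$ the lifts of $s_1$ are the only such saddle connections in $\overline{\cD_1}$, and $\overline{\cD_1}$ contains no subsurface invariant under the flow in the direction of $s_1$.

The last statement also holds on $X$. Such a subsurface would be bounded by saddle connections $\Delta$-parallel to $s_1$, so it would persist on nearby pairs. On some of these, $Y$ and hence $X$ are periodic in the direction of $s_1$. Then $\overline{\cD_1}$ would contain a cylinder in that direction on $X$, and by Lemma \ref{transfer}(3) also on $Y$, which is impossible.

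Now shrink the cylinders of $\cD_1$ to height zero in the direction of $s_1$. This is a path in $\Delta$. It converges to a pair $(Y_1,X_1)$, with $X_1$ possibly disconnected, in which $\cD_1$ has become a finite union of segments. Only saddle connections $\Delta$-parallel to $s_1$ collapse. Thus $\overline Y_1$ is in the same component as the collapse of $D_1$ alone, and the limits of nearby pairs fill an open subset of the hyperplane $s_1=0$ in $T\Delta$. The boundary of $\Delta$ is algebraic of smaller dimension, so this open set is open in an invariant subvariety $\Delta_1$ (compare \cite[Theorem 1.2]{CW}).

The periods of $Y_1$ determine the absolute periods of each component of $X_1$. So each component lies with $Y_1$ in a quasidiagonal, and by (2) we get a map $\pi_1:X_1\to\overline Y_1$ that is a cover on each component. Define $\pi_2:X_2\to\overline Y_2$ in the same way.

\emph{The map $\pi_1$ respects $\cD_2$.} Let $c$ be a cross curve of a cylinder of $\cD_2$ on $Y_1$. Its endpoints are zeros. Indeed, no marked point was created, and the preimage of a new pole is interior to the collapsed $\cD_1$, which $\cD_2$ does not meet. Hence a lift of $c$ to $X_1$ joins zeros. By uniqueness, the cover varies continuously on $\Delta_1$, so the period of the lift is a constant multiple of that of $c$. Evaluating on $\eta_{\cD_2}\in T\Delta_1$ shows that the lift lies in $\overline{\cD_2}$. So $\pi_1^{-1}(\overline{\cD_2})\subset\overline{\cD_2}$, and equality follows by comparing areas. Likewise $\pi_2^{-1}(\overline{\cD_1})=\overline{\cD_1}$.

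\emph{Gluing.} Both maps therefore descend to covers between the double collapses, and these agree by Theorem \ref{minimal}. So $\pi_1$ on $X\setminus\overline{\cD_1}$ and $\pi_2$ on $X\setminus\overline{\cD_2}$ are maps to $\overline Y$ that agree on their overlap. The set $\overline{\cD_1}\cap\overline{\cD_2}$ is finite, so they extend to a cover $X\to\overline Y$. This lifts to $Y$.
\end{proof}

\section{Base Cases}

\subsection{Words}

In this section $Y$ has a single horizontal cylinder $C$. If $\cM=\wQ$, we assume that $J$ rotates $C$ by $\pi$.

Call the horizontal saddle connections of $Y$ \define{symbols}. A \define{letter} is a $J$-orbit of symbols, and it is \define{single} or \define{paired} according to its size. Let $\sigma$ be the cyclic sequence of symbols on the top of $C$, read from left to right. Let $\rho$ be the sequence on the bottom, read from right to left. The pair $(\sigma,\rho)$ is the \define{word} of $Y$. Passing to $-Y$ swaps $\sigma$ and $\rho$.

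If $\cM=\wQ$, then $\sigma=\rho$ as sequences of letters. The surface $\overline Y$ is a cylinder with one side folded and the other glued around a ribbon graph with one face. The letters are the edges of this graph, and the single letters are its leaves, which end at poles.

Let $s_m$ be the sum of the symbols of a letter $m$, as a function on $T\cM$, and let $\ell_m$ be its length. The $s_m$ are a basis of a space $W$, with dual basis $m^*$, and the core curve of $C$ is $\gamma=\sum s_m$. The dual of $T\cM$ is spanned by $W$ and a cross curve of $C$. Joining the bottom copy of a symbol of $m$ to its top copy, with any winding number, gives a cylinder $D_m$. Let $\cD_m$ be its class.

A \define{path} is a periodic sequence of nonzero \define{steps} $e=\sum n_m(e)s_m$ with all $n_m(e)\ge0$, whose sum over a period is a multiple of $\gamma$. For example, $\sigma$ and $\rho$ are paths. A path is \define{straight} if every step is a multiple of $\gamma$. If $y\in W^*$ and $y(\gamma)=0$, applying $y$ to partial sums gives a periodic \define{height} along any path.

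\begin{defn}
Such a $y$ is \define{$k$-minimal} if its heights along both $\sigma$ and $\rho$ are minimal at every point of the symbols of the letter $k$. The letter $k$ is \define{exposed} if, for some $k$-minimal $y$, these minima are attained nowhere else.

A path is \define{admissible} if, for every $k$ and every $k$-minimal $y$, its height is minimal along each step with $n_k>0$. A word is \define{rigid} if every admissible path is straight or is a subdivision of $\lambda\sigma$ or $\lambda\rho$ for some $\lambda>0$.
\end{defn}

Deleting a letter from both the word and the path preserves admissibility.

\begin{lemma}\label{paths}
Let $(Y,X)\in\Delta$. Suppose every letter is exposed and every horizontal saddle connection of $X$ is tied.
\begin{enumerate}
\item On $Y$, the class $\cD_k$ consists only of $D_k$ and $JD_k$.
\item For each horizontal cylinder of $X$, the top read from left to right and the bottom read from right to left are admissible paths. Not all of these paths are straight.
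\end{enumerate}
\end{lemma}

\begin{proof}
The class of $C$ fills $X$ by Lemma \ref{transfer}. A horizontal saddle connection of $X$ is tied and killed by $\im\omega$, so it lies in $W$.

Let $y$ be $k$-minimal, choose a real $v\in T\Delta$ restricting to $y$, and let $(Y_\epsilon,X_\epsilon)=(Y,X)+i\epsilon v$ for small $\epsilon>0$. Each horizontal cylinder persists and stays horizontal. Its old top boundary becomes the graph of $\epsilon$ times the height, and the cylinder now ends at the lowest point of this graph. The same holds for the bottom after rotating by $\pi$. Let $\cC$ be the class of $C$ on the deformed pair.

On $Y_\epsilon$ we have $D_k\cup JD_k\subset\overline C$. Twisting $D_k\cup JD_k$ changes $\gamma$, so every cylinder of $\cC$ on $Y_\epsilon$ meets it. Hence $C$ is the only one, and
\begin{equation}\label{vanish}
\eta_\cC \text{ vanishes on } W.
\end{equation}
Also $\cD_k\subset\overline{\cC}$ on both surfaces, by Lemma \ref{transfer}(3).

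If $y$ exposes $k$, a cylinder inside $\overline C$ can cross only the symbols of $k$. This proves (1). By Lemma \ref{transfer}(2), a horizontal saddle connection $e=\sum n_ms_m$ of $X$ therefore satisfies
\begin{equation}\label{length}
|e\cap\cD_m|=n_m\ell_m .
\end{equation}
So $n_m\ge0$, and the boundaries are paths. If all were straight, $\cC$ would fill $X_\epsilon$ but not $Y_\epsilon$.

Return to an arbitrary $k$-minimal $y$, and consider the region of $X_\epsilon$ between a cylinder and the graph above it. The vertical segment from a vertex of the graph down to the cylinder, followed by a horizontal segment, is homotopic to a part of the path. By \eqref{vanish}, $\eta_\cC$ integrates to zero over it, so it misses $\cC$. Every horizontal segment across the region meets one of these vertical segments. Hence the region misses $\cC$ up to measure zero, and so it misses $\cD_k$. By \eqref{length}, $\cD_k$ crosses every step with $n_k>0$. These steps must therefore lie at minimal height.
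\end{proof}

\subsection{Rigid Words}

Three letters form a \define{good triple} $(i,j,k)$ if, after all other letters are deleted, each occupies one block of symbols and the blocks have cyclic order $i,j,k$ in both $\sigma$ and $\rho$. Then $i^*-j^*$ is $k$-minimal, and likewise after cyclic permutation. An \define{$m$-run} is a maximal sequence of consecutive steps that are multiples of $s_m$.

\begin{lemma}\label{triple}
Let $(i,j,k)$ be good. After the other letters are deleted, an admissible path is either straight or consists of runs $\lambda s_i,\lambda s_j,\lambda s_k$ repeated in this order, for some $\lambda>0$.
\end{lemma}

\begin{proof}
Let $h_k$ be the height for $i^*-j^*$ minus its minimum, and define $h_i,h_j$ cyclically. These functions are nonnegative with constant sum $\lambda$, and $h_m=0$ along each step with $n_m>0$. If $\lambda=0$, the path is straight.

Otherwise, a step with $n_k>0$ has $n_i=n_j$. Both are zero, or all three heights would vanish. So each step involves one letter and moves in a fixed direction along one side of the triangle $\{h_m\geq 0,\ h_i+h_j+h_k=\lambda\}$. The path thus winds around the boundary of the triangle.
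\end{proof}

If two good triples share two letters, a path is straight on both or on neither, and in the second case the two values of $\lambda$ agree.

\begin{lemma}\label{insert}
Let $k$ be an exposed letter in a good triple. If $k$ is paired, assume each of the two arcs between its symbols contains two single letters. If deleting $k$ gives a rigid word, then the word is rigid.
\end{lemma}

\begin{proof}
Take an admissible path and delete $k$. If the result is straight, Lemma \ref{triple} shows that the path is straight. Otherwise the result subdivides $\lambda\sigma$ or $\lambda\rho$ with $k$ deleted. A functional exposing $k$ then shows that each step with $n_k>0$ is a multiple of $s_k$ and sits at a corner from which $k$ was deleted. By Lemma \ref{triple}, the amount of $s_k$ in each period of the word is $\lambda$.

If $k$ is paired, let $a,a'$ be single letters in this order in one arc, and $b,b'$ in the other. Then $k^*-(a^*+b^*)/2$ is both $a'$-minimal and $b'$-minimal. So all $a'$-runs and $b'$-runs have equal height, and each of the two corners receives $\lambda/2$.
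\end{proof}

\begin{lemma}\label{list}
The following words are rigid and have all letters exposed.
\begin{enumerate}
\item[(a)] The tour $\sigma=\rho$ around a planar tree with at least three leaves and no vertex of valence two.
\item[(b)] The word $\sigma=\rho=(x\,1\,z\,2\,x\,3\,z)$, and the words obtained by replacing $1$ with several consecutive single letters.
\item[(c)] The Abelian word $w_5$ with $\sigma=(0\,1\,2\,3\,4)$ and $\rho=(0\,3\,1\,4\,2)$, and the words obtained by inserting one letter without creating a marked point.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each arc between consecutive symbols of $k$ tours a rooted subtree. Its first and last edges $m,m'$ are distinct. The sum of $m^*-m'^*$ over the one or two arcs exposes $k$. For rigidity, delete the internal edges and then all but three leaves, and apply Lemmas \ref{triple} and \ref{insert}.

\smallskip
(b) The word $(x\,1\,z\,2\,x\,3\,z)$ is preserved by reversal together with $x\leftrightarrow z$ and $1\leftrightarrow3$. The letters $x$, $2$ and $1$ are exposed by
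\[
2\cdot1^*-2^*+3^*-2z^*,\qquad 2x^*-2z^*-1^*+3^*,\qquad 2z^*+2\cdot 2^*-4x^*,
\]
respectively. The other two follow by symmetry.

The triples $(1,2,3)$, $(x,1,2)$ and $(z,2,3)$ are good. Take an admissible path that is not straight, and scale so that $\lambda=1$. Steps involving $x$ lie between a $2$-run and the next $1$-run. Steps involving $z$ lie between a $3$-run and the next $2$-run. Let $f_m$ be the amount of $s_m$ since the last $2$-run.

The functional $1^*+3^*-2z^*$ is $x$-minimal and $2$-minimal. So steps involving $x$ involve no other letter, and they occur only where $(f_3,f_z)$ is $(0,0)$ or $(1,\frac12)$. The functional $2x^*-1^*-3^*$ is $2$-minimal, so $f_x\ge\frac12$ at the end of the $3$-run. The functional $2^*+3^*-2x^*$ is $1$-minimal, so $f_x\le\frac12$ at its start. Thus half of $x$ comes just before the $3$-run, and the other half comes where $f_z=\frac12$. By symmetry, half of $z$ comes just after the $1$-run and none comes inside it. So the path subdivides $\sigma$.

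When $1$ is replaced by several letters, $x,z,2,3$ stay exposed if we share the value of $y$ on $s_1$ equally. Each new letter $k$ has a single neighbor $m$. It is exposed by a functional that vanishes on $s_k$, has a suitable sign on $s_m$, and has the opposite sign on all other letters. Now apply Lemma \ref{insert}.

\smallskip
(c) In an Abelian word, let $y$ be the sum of $a^*-b^*$ over all good triples $(k,a,b)$. It is $k$-minimal. If its height is minimal at a corner away from $k$, then no good triple $(k,a,b)$ has $a$ before that corner and $b$ after it. In that case a nonempty proper set of the other letters directly follows $k$ on both the top and the bottom, read from left to right.

No two or three letters of $w_5$ are consecutive in both $\sigma$ and $\rho$. So in our words, such a set would force two letters to be adjacent in the same order on top and bottom, which gives a marked point. Hence every letter is exposed and lies in a good triple. By Lemma \ref{insert}, it remains to show that $w_5$ is rigid.

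The triples $(m-1,m,m+1)$ mod $5$ are good, and any two letters lie in one of them. So an admissible path that is not straight consists of runs $\lambda s_m$. Let $r_0$ be a $0$-run, and let $r_{n+1}$ be the first $(n+1)$-run after $r_n$. Write $r^+$ for the next run of the same letter as $r$. Lemma \ref{triple} gives $r_n<r_{n+1}<r_{n+2}<r_n^+$. Hence either $r_{n+5}=r_n^+$ for all $n$, or $r_{n+5}=r_n^{++}$ for all $n$. In the first case the order is $\sigma$. In the second, $r_n^{++}=r_{n+5}<r_{n+3}^+$, so $r_n^+<r_{n+3}$. Moving each $r_{3n}$ back by $n$ runs of its letter gives an increasing list of all runs, and the order is $\rho$.
\end{proof}

\subsection{Constructing the Cover}

\begin{prop}\label{base}
If $\cM$ contains a surface whose word is listed in Lemma \ref{list}, then $\cM$ has the covering property.
\end{prop}

\begin{proof}
Surfaces with a given word are Zariski dense in $\cM$, so we may choose $(Y,X)\in\Delta$ with $Y$ having that word. After a small generic imaginary deformation that fixes $Y$, every horizontal saddle connection of $X$ is tied. This persists under small real deformations. By Lemma \ref{allornothing}, it suffices to show that $X$ covers $Y$.

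By Lemmas \ref{paths} and \ref{list}, every horizontal saddle connection of $X$ is a multiple of $\gamma$ or of some $s_m$. Call the latter \define{$m$-edges}, and let $Z$ be $X$ cut along all of them. Each boundary circle of $Z$ is, at some scale $\lambda$, a repeated copy of the corresponding boundary of the cylinder of $Y$ or of $-Y$. Call it \define{positive} or \define{negative} accordingly. If $\sigma=\rho$, we call all circles positive.

Fix a good triple $(i,j,k)$ of single letters, using $(0,1,2)$ in case (c). Mark the start of each $i$-run, reading tops and bottoms as in Lemma \ref{paths}, and mark $C$ in the same way. Apply a matrix so that $\gamma$ has length $1$ and a cross curve joining the marks of $C$ has holonomy $(0,1)$. On $\partial Z$, let $\xi\in\R/\Z$ be the horizontal displacement from a mark, divided by $\lambda$.

\medskip
\noindent\underline{Step 1:} \emph{The lengths $\ell_m>0$ with $\sum\ell_m=1$ can be varied freely within $\Delta$ without changing $Z$ or $\xi$.}

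Let $y$ be $i$-minimal or equal to $i^*-j^*$. Since $i$ is exposed, these functionals span the annihilator of $\gamma$. Each is minimal for some letter and has its minimum at the marks.

On the pair $(Y_\epsilon,X_\epsilon)$ from Lemma \ref{paths}, the vector $(\im\omega-\eta_\cC)/\epsilon\in T\Delta$ restricts to $y$ on $W$, by \eqref{vanish}. It vanishes on every arc in the closure of $\cC$. In particular, it vanishes on the horizontal saddle connections inside $Z$, and on the cross curves joining marks or interior singularities of $Z$. Real deformations along these vectors therefore change only the lengths of the $m$-edges, and $X$ does not degenerate while all $\ell_m>0$.

\medskip
\noindent\underline{Step 2:} \emph{Each component of $Z$ covers the cylinder of $Y$ or of $-Y$, respecting runs.}

Fix $t\in(0,1)$. Let $T_t$ be the map from the bottom of $Z$ to its top given by flowing in direction $(t,1)$. By \eqref{length}, $\cD_j$ contains the $j$-edges and misses the other $m$-edges. So whenever some $D_j$ has direction $(t,1)$, the map $T_t$ matches bottom $j$-runs with top $j$-runs.

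Let all lengths except $\ell_i,\ell_j,\ell_k$ tend to zero. For both signs, the $j$-runs converge to $\xi\in[\ell_i,\ell_i+\ell_j]$ on top and to $\xi\in[-\ell_i-\ell_j,-\ell_i]$ on the bottom. The condition on the direction becomes $2\ell_i+\ell_j\equiv t\pmod1$. Therefore, up to null sets, $\xi\circ T_t$ lies in an interval $I$ exactly when $\xi+t$ does, for each $I$ in the two families
\[
[a,t-a]\quad\Big(0<a<\tfrac t2\Big),\qquad\qquad [a,1+t-a]\quad\Big(t<a<\tfrac{1+t}2\Big).
\]
So $\xi\circ T_t$ and $\xi+t$ agree, or differ by reflection in the center of a family. Both are locally increasing, so $\xi\circ T_t=\xi+t$ almost everywhere. Differentiating in $\xi$ shows that the two ends of a flow segment have the same scale $\lambda$. Differentiating in $t$ shows that the segment has height $\lambda$.

The two ends also have the same sign. In case (c), keep $\ell_3=\delta$ small but much larger than the other small lengths. The $j$-runs on positive and negative circles are then offset by about $\delta$. The endpoints of the intervals above sweep out the circle. If $T_t$ changed the sign on some interval, we could place an endpoint of a $j$-run in it, and $T_t$ would fail to match the $j$-runs.

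Choose $t$ so that $X$ has no saddle connection in direction $(t,1)$. Map each flow segment of $Z$ affinely onto the segment with the same $\xi$ in the cylinder of $\pm Y$. From any regular interior point of $Z$, the flow reaches a regular point of $\partial Z$ in at least one of the two time directions. So this map extends to a local similarity, with constant scale and sign on each component.

\medskip
\noindent\underline{Step 3:} \emph{The two sides of each $m$-edge are glued as in $Y$.}

Choose a good triple $(m,a,b)$ with $a,b$ single. If $m$ is paired, treat its two runs that are not separated by $a,b$ as one run. A point of an $m$-edge lies at some fraction $\alpha$ of a run on the top of $Z$, and at some fraction $\beta$ of a run on the bottom, both measured from the left. These fractions do not depend on the lengths. We claim $\alpha=\beta$.

Let the other lengths tend to zero, with $\ell_a<\ell_m<\ell_b$, and put $\theta=\ell_a/2\ell_m$. In the limit, $Y$ has top $m\,a\,b$ and bottom $b\,a\,m$. It has a cylinder $E$ that crosses all of $a$ and the central part of $m$, and is disjoint from some $D_b$. This cylinder persists near the limit, split in two if $m$ is paired. By Lemma \ref{transfer}, its class misses the $b$-edges of $X$ and covers a proportion of each $a$-edge that tends to $1$. So the set of points on $a$-edges whose leaves in the direction of $E$ ever cross a $b$-edge has measure tending to zero.

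By Step 2, we can read off these leaves from $\pm Y$. In the limit:
\begin{itemize}
\item a leaf arriving at an $m$-edge comes from an $a$-edge if $|\alpha-\frac12|<\theta$, and from a $b$-edge if $\alpha<\frac12-\theta$;
\item a leaf leaving an $m$-edge goes to an $a$-edge if $|\beta-\frac12|<\theta$, and to a $b$-edge if $\beta>\frac12+\theta$.
\end{itemize}
Since $\theta\in(0,\frac12)$ is arbitrary, we get $\beta-\frac12\le|\alpha-\frac12|$ and $\frac12-\alpha\le|\beta-\frac12|$. Exchanging the roles of $a$ and $b$ gives the same inequalities with $\alpha,\beta$ replaced by $1-\alpha,1-\beta$. Hence $|\alpha-\frac12|=|\beta-\frac12|$. Both fractions increase along the edge, so $\alpha=\beta$. In particular, the scales on the two sides agree.

\medskip
\noindent\underline{Step 4:} \emph{The signs on the two sides of each $m$-edge agree.}

Only case (c) needs proof. There $\sigma\ne\rho$, so there are letters $a,b$ such that $m,a,b$ appear in this order on both top and bottom, read from left to right. Deform the pair by $i\epsilon v$, where $v$ restricts to $2m^*-a^*-b^*$.

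Two thin horizontal cylinders appear on $Y$. One crosses $a$ and the upper half of $m$, and the other crosses $b$ and the lower half of $m$. Their core curves have the same coefficient of $s_m$. Their difference is the difference of the core curves of some $D_a$ and $D_b$, which is nonzero by Lemma \ref{paths}(1). So they lie in different classes. On $X$, one of these classes covers the $a$-edges and the other covers the $b$-edges.

Now follow a horizontal leaf of $X$ away from the upper half of an $m$-run, on either side. It meets an $a$-edge if that side is positive, and a $b$-edge if it is negative. For the lower half the roles are reversed. If the signs differed across an edge, then by Step 3 an open set of leaves would lie in both classes, which is impossible.

\medskip
The maps of Step 2 thus agree along the cuts and define a cover $X\to\pm Y$.
\end{proof}

\section{Proof of Main Theorem}

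We use the classification of components. In a stratum of Abelian differentials, non-hyperelliptic components are distinguished by spin parity \cite{KZ}. A stratum of quadratic differentials has at most one non-hyperelliptic component, apart from exceptional strata that all have $g+p=4$ \cite{Lanneau,CM}.

\begin{proof}[Proof of Theorem \ref{main}]
We induct on dimension. Proposition \ref{base} gives the base cases:
\begin{itemize}
\item the words (a) represent all hyperelliptic loci, including the hyperelliptic components of Abelian strata;
\item the words (b) represent $\cQ(p,-1^p)$ for $p\ge5$;
\item the words (c) represent $\cH^{\mathrm{odd}}(4)$, $\cH(3,1)$ and $\cH^{\mathrm{odd}}(2,2)$.
\end{itemize}
In each remaining case we build a one-cylinder surface $\overline Y$ satisfying Lemma \ref{diamond}.

From now on we describe $\overline Y$ itself by a top and a bottom word, both read from left to right. Each letter appears twice, and it is \define{mixed} if it appears once on each side. The letters are the edges of a ribbon graph, and a vertex of valence $v$ is a singularity of order $v-2$ of the quadratic differential. Inserting a new letter at two corners of one vertex splits that vertex. The new letter is mixed if one corner is on top and the other on the bottom.

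A mixed letter $k$ has a simple cylinder $D_k$, and collapsing $D_k$ along $k$ deletes the letter. If $k$ is not a loop, this merges two zeros and creates no marked point. For mixed letters $k,k'$, we can choose the winding numbers so that $D_k$ and $D_{k'}$ are disjoint. They are generically parallel only if the top and bottom arcs from $k$ to $k'$ have equal length for all choices of lengths. We call $k,k'$ \define{independent} if this does not happen. Let $r$ be the number of zeros.

\medskip
\noindent\underline{Case 1:} Non-hyperelliptic Abelian components.

A one-cylinder surface in a hyperelliptic component has $\sigma=\rho$. So a word that contains $w_5$ is never in a hyperelliptic component, even after marked points are forgotten. It thus suffices to find, for each stratum and parity, a word with two independent letters outside a copy of $w_5$, neither of whose deletion creates a marked point.

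Suppose $g=3$ and $r\ge3$. Split the zero of $w_5$ repeatedly, and let $k,k'$ be the first two new letters. They are not loops. If they were dependent, they would cut $w_5$ into two sets that are consecutive on both sides. One of these sets would have at most one letter, giving a marked point when $k'$ was inserted.

Suppose $g\ge4$. Start with a word in $\cH(2g-4)$ that contains $w_5$. Split its zero by a letter $k$ into orders $(1,2g-5)$ or $(2,2g-6)$. Then replace $k$ by $k\,k'$ on top and by $k'\,k$ on the bottom. This bubbles a handle, and the two choices give the two parities in $\cH(2g-2)$ \cite[Lemma 11]{KZ}. The letters $k,k'$ are independent, and deleting either one leaves two true zeros. This settles $r=1$.

For $r\ge2$, split off the first zero by a letter $j$, choosing the corners so that the ends of $k'$ are separated. Neither $j$ nor $k'$ is a loop. Since $k$ precedes $k'$ on top and follows it on the bottom, $j$ and $k'$ could only be dependent if they were adjacent in the same order on both sides. That would give a marked point. Now split off the remaining zeros. This keeps $j,k'$ independent, and splitting into even zeros preserves parity.

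\medskip
\noindent\underline{Case 2:} Quadratic components with $g\ge1$, $g+p\ge6$ and $(g,r)\ne(1,1)$.

Call a word of the form $aa$ or $xzxz$ a \define{gadget}. Using new letters in each gadget, take
\begin{align*}
g\ge2:&\quad \text{top } k\,k'\text{, then $p$ gadgets $aa$ and $g-2$ gadgets $xzxz$;}\quad\text{bottom } k\,b\,k'\,b,\\
g=1:&\quad \text{top } k\text{, then $p-1$ gadgets $aa$;}\quad\text{bottom } k\,b\,b.
\end{align*}
This surface has genus $g$, has $p$ poles and one zero, and contains at least four gadgets. The only relation among the lengths is that top and bottom have equal length.

Every word obtained from it by inserting letters or deleting mixed letters has nontrivial holonomy. It is also not in a hyperelliptic component, even after marked points are forgotten. Indeed, for generic lengths a nontrivial automorphism would preserve each saddle connection that appears twice on top, so it would rotate the cylinder by a half turn. But the two copies of a gadget letter are not opposite each other.

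If $r=1$, then $g\ge2$. The letters $k,k'$ are independent. Deleting either one lowers $g$ by one and creates a pole and no marked point. So $g+p$ is unchanged, and Lemma \ref{diamond} applies.

Let $r\ge2$. Around the zero, the corners lie on the top ($T$) or bottom ($B$) in the cyclic pattern $BBTBBT^n$ with $n\ge2$, or $BBT^p$. Neither pattern has a nontrivial period. So there is a top corner and a bottom corner at any prescribed angle from each other, and we can split off the first zero by a mixed letter $j$. Every vertex meets an even number of mixed half-edges, so a second mixed letter $j'$ joins the two zeros.

The letters $j,j'$ are independent. Otherwise, since some gadget lies entirely in one top arc, one of the two arcs between them would consist of the same mixed letters on top and bottom. There is at most one other mixed letter, so this would give a marked point.

Now split off the remaining zeros in any way. The letters $j,j'$ remain independent and are not loops. Deleting either preserves $g$ and $p$. Deleting both leaves $g+p\ge5$, so the rank, which is at least $g-1+\lceil p/2\rceil$, is at least two. Lemma \ref{diamond} applies again.
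\end{proof}

\begin{proof}[Proof of Corollary \ref{twosided}]
Let $(Y,X)$ be generic in the quasidiagonal. Then $X$ covers $\overline Y$ by Theorem \ref{main}, and it also covers its own quotient $\overline X\in\cQ'$. By Theorem \ref{minimal}, both are the minimal quotient of $X$, up to scale. Hence $X$ is a real multiple of $Y$.
\end{proof}

\section{A Nontrivial Quasidiagonal}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $B$ be the set of pairs of polynomials $(P,R)$ with $\deg P\le2$, $\deg R\le4$ and $R(0)=0$, such that $RS$ has eight distinct roots, where $S=P^2-R$. It is irreducible of dimension $7$. To each point of $B$ we attach two smooth plane quartics with holomorphic forms:
\begin{align*}
Y&:\ y^4-2P(x)y^2+R(x)=0, & \omega_Y&=\frac{x\,dx}{y\,(y^2-P)},\\
X&:\ w^4-2P(x)w^2+S(x)=0, & \omega_X&=\frac{x\,dx}{w\,(w^2-P)}.
\end{align*}
The involutions $y\mapsto-y$ and $w\mapsto-w$ negate the forms and have four fixed points each. Both forms vanish exactly on the line $x=0$.

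Note that $P(0)\ne0$. On $Y$ this line is $y^2(y^2-2P(0))=0$, which gives a fixed double zero and two exchanged simple zeros. On $X$ it is $(w^2-P(0))^2=0$, which gives two exchanged double zeros. Thus
\[
Y\in\wQ(2,1,-1^3)\subset\cH(2,1,1),\qquad X\in\wQ(4,-1^4)\subset\cH(2,2).
\]
Both loci are irreducible, of dimension $5$ and rank $2$.

Isomorphisms of smooth plane quartics are projective. Those that respect the involution and the line $x=0$ are $(x,y)\mapsto(ax,cy)/(1+bx)$, and preserving the form imposes $a^2=c^3$. So the maps from $B$ to the two loci have the same two-dimensional fibers, up to finitely many choices. Both maps are therefore dominant, and the closure $\Delta$ of the image of $B$ in the product is irreducible of dimension $5$.

It remains to see that $\Delta$ is linear. Given $(x,w)\in X$, let $y_1,y_2$ be the roots of
\[
y^2-\sqrt2\,w\,y+(w^2-P)=0.
\]
Then $y_1^2+y_2^2=2P$ and $y_1^2y_2^2=(w^2-P)^2=R$, so both points $(x,y_i)$ lie on $Y$. Since $y_1^2-P=P-y_2^2=(y_1^2-y_2^2)/2$, we find
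\[
\omega_Y(x,y_1)+\omega_Y(x,y_2)=\frac{-2x\,dx}{y_1y_2(y_1+y_2)}=-\sqrt2\,\omega_X(x,w).
\]
This correspondence takes closed curves on $X$ to cycles on $Y$. It also takes zeros of $\omega_X$ to zeros of $\omega_Y$, because it preserves $x$. So it induces a map on integral relative homology, which is locally constant over $B$.

Hence all periods of $X$, absolute and relative, are fixed real linear combinations of the periods of $Y$. Locally, $\Delta$ lies in the graph of a real linear map on a five-dimensional space, and it has the same dimension as this graph. It is therefore an invariant subvariety, and so a quasidiagonal.

Finally, let $(Y,X)\in\Delta$ be generic. Then $Y$ is not a torus cover, since its locus has rank two. It does not cover a genus two surface either: such a cover would be unramified of degree two, and the zeros would come in pairs of equal order. So any translation surface covered by both $Y$ and $X$ is a multiple of $Y$. But $X$ has the same genus as $Y$ and lies in a different stratum, so it does not cover $Y$. A common half-translation quotient would give a common translation quotient by passing to its holonomy cover.
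\end{proof}

\end{document}
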